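# Counterfactuals in Quantum Causal Models without a Classical Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kooderi Suresh, Frembs and Cavalcanti extended Pearl's counterfactuals to quantum structural causal models, under the restriction that the background shared by the actual and counterfactual worlds is a classical record. We remove this restriction. In a *fully quantum structural model* the background is described by a density operator alone, and requiring the two worlds to be as close as possible fixes a unique rule of abduction. We prove that every classical and every quantum structural model extends to a fully quantum one with the same counterfactuals. We also prove an exact converse: a fully quantum model with independent noise reduces to a quantum structural model if and only if its likelihood operators commute with one another and with the prior. For a classical treatment and outcome, the earlier models generate only Bell-local correlations between worlds, whereas ours generate all finite-dimensional quantum correlations. Finally, we determine when interventional data fix every counterfactual, and show that sharp bounds on a single counterfactual probability are computable for quantum structural models but uncomputable for fully quantum ones.

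## 1 Introduction

We explain outcomes and assign responsibility by asking what would have happened otherwise. Would the patient have recovered on another drug? Would a link in a quantum network have failed had a different signal been sent? To answer, one must decide what the imagined world shares with the real one.

Lewis [1] asks that the two worlds be as similar as possible. Pearl [2] lets them share the exogenous variables of a structural causal model. One infers these variables from the evidence (abduction), makes the change required by the antecedent (action), and computes the consequences (prediction). This is level 3 of his hierarchy, above association and intervention.

Quantum causal models [3–5] provide quantum versions of the lower levels, and Kooderi Suresh, Frembs and Cavalcanti [6] added the third. Their main result (Thm. 3 and Cor. 1 there) is that classical structural models extend to *quantum structural causal models* (QSMs) with the same counterfactuals. In a QSM the dynamics is quantum, but what the worlds share is classical: the label of the state prepared at each exogenous node. The calculus of Banerjee, Laverick and Wiseman [7, 8], though different in other respects, also holds only classical variables fixed.

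No such label is available when the noise comes from an environment of which we know only the density operator. Sec. 9 of Ref. [6] suggests using a quantum Bayes rule in this case. It leaves open both the construction and its comparison with QSMs.

Here we supply both. Our main result is an extension theorem with an exact converse (Thms. 2 and 3). It contains the theorem of Ref. [6] and identifies QSMs as precisely the commutative part of a larger semantics. The enlargement has consequences even when every observed variable is classical: the two worlds can violate Bell inequalities, and sharp counterfactual bounds cease to be computable.

Sec. 2 recalls the existing models. Sec. 3 derives the abduction rule, and Sec. 4 uses it to evaluate counterfactuals. Sec. 5 contains the main result. Sec. 6 describes what the new models can express, and Sec. 7 asks how much of this is fixed by interventional data. Sec. 8 discusses related work and limitations, and Sec. 9 concludes. Two longer proofs are given in the appendices.

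## 2 The structural causal model framework

Throughout, $G$ is a directed acyclic graph on $n$ nodes, and $\mathrm{Pa}_i$ denotes the parents of node $i$. All variables, ensembles and outcome sets are finite, and all Hilbert spaces are finite-dimensional.

### 2.1 Classical models

A *probabilistic structural causal model* (PSM) consists of equations $v_i=f_i(pa_i,u_i)$ and a distribution $P(\mathbf u)$, which need not be a product. Let $\mathbf Y_{\mathbf x}(\mathbf u)$ be the value of $\mathbf Y$ when the equations for $\mathbf X$ are replaced by $\mathbf X=\mathbf x$. Given evidence $e$, Pearl's procedure yields
$$
P(\mathbf Y_{\mathbf x}=\mathbf y\mid e)=\sum_{\mathbf u:\,\mathbf Y_{\mathbf x}(\mathbf u)=\mathbf y}P(\mathbf u\mid e).\tag{1}
$$

### 2.2 Quantum models

A quantum node $A_i$ has an input space $A_i^{\rm in}$ and an output space $A_i^{\rm out}$. An *experiment* $\mathbf z$ selects an instrument at each node. The outcome tuple $\mathbf a$ occurs with probability $P_{\mathbf z}(\mathbf a)=\mathrm{Tr}[\sigma\,\tau^{\mathbf a|\mathbf z}]$. Here $\sigma$ is the *process operator*, and $\tau^{\mathbf a|\mathbf z}$ is the tensor product of the transposed Choi operators of the instrument elements. An *event* is a set of outcome tuples.

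A *mechanism* for $A_i$ is the Choi operator of a channel from the outputs of $\mathrm{Pa}_i$ to $A_i^{\rm in}$, padded with identities. The process is *Markov* for $G$ if $\sigma=\prod_iK_i$ for commuting mechanisms $K_i$. Tracing out all inputs other than $A_i^{\rm in}$ returns $K_i$, so $\sigma$ determines its mechanisms.

A *unitary process on $G$* is a unitary
$$
U:\Big(\bigotimes_iA_i^{\rm out}\Big)\otimes\Lambda\to\Big(\bigotimes_iA_i^{\rm in}\Big)\otimes S,\qquad \Lambda=\bigotimes_i\Lambda_i,
$$
such that, for every operator $N$ on $A_i^{\rm in}$, the operator $U^\dagger NU$ acts only on $\Lambda_i$ and the outputs of $\mathrm{Pa}_i$. The $\Lambda_i$ are the exogenous systems and $S$ is a discarded sink. For an operator $\omega$ on $\Lambda$, let $\sigma^\omega$ be the Choi operator of the map $X\mapsto\mathrm{Tr}_S[U(X\otimes\omega)U^\dagger]$.

We use two results of Barrett, Lorenz and Oreshkov [5].

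- **Factorisation.** For a unitary process, the Choi operator of the channel into $\bigotimes_iA_i^{\rm in}$ is a product of commuting Choi operators, the $i$th describing a channel from $\Lambda_i$ and the outputs of $\mathrm{Pa}_i$ to $A_i^{\rm in}$.
- **Dilation** (their Thm. 4.10). Every $\sigma$ that is Markov for $G$ equals $\sigma^\omega$ for some unitary process on $G$ and some product state $\omega$.

**Lemma 1.**

(i) *For a unitary process on $G$ there are linear maps $K_i(\cdot)$ with $\sigma^{\omega_1\otimes\cdots\otimes\omega_n}=\prod_iK_i(\omega_i)$. They send states to mechanisms, and $K_i(\omega_i)$ commutes with $K_j(\omega_j)$ for $i\ne j$.*

(ii) *Let $\{K_i^{\lambda_i}\}_{\lambda_i}$ be finite families of mechanisms with $[K_i^{\lambda_i},K_j^{\lambda_j}]=0$ for $i\neq j$. Then there are a unitary process on $G$ and states $\rho^{\lambda_i}$ with $K_i(\rho^{\lambda_i})=K_i^{\lambda_i}$.*

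*Proof.* For (i), insert $\omega_i$ into the $i$th factor of the factorisation, the only factor in which $\Lambda_i$ occurs.

For (ii), give each $A_i$ a new parent $N_i$ with trivial input and output basis $\{|\lambda_i\rangle\}$. The mechanisms $\sum_{\lambda_i}|\lambda_i\rangle\langle\lambda_i|\otimes K_i^{\lambda_i}$ commute, so their product has a dilation. Merge $N_i^{\rm out}$ and the exogenous systems of $N_i$ and $A_i$ into $\Lambda_i$, and prepare $|\lambda_i\rangle$ on $N_i^{\rm out}$. ∎

For every state $\omega$, the operator $\sigma^\omega$ is positive and, by (i), an affine combination of Markov processes. It is therefore a process operator.

A QSM [6] is a unitary process together with an ensemble $\{P(\lambda_i),\rho^{\lambda_i}\}$ on each $\Lambda_i$. Put $P(\lambda)=\prod_iP(\lambda_i)$ and $\rho^\lambda=\bigotimes_i\rho^{\lambda_i}$. Write $\sigma^\lambda$ for the process with input $\rho^\lambda$, and $P^\lambda_{\mathbf z}$ for its probabilities. The process operator of the QSM is $\sum_\lambda P(\lambda)\sigma^\lambda$.

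**Definition 1 (Query).** A *query* consists of an experiment $\mathbf z$ with an event $e$ of positive probability, and an experiment $\mathbf z'$ with events $b$ and $c$. It asks: given that $e$ occurred in $\mathbf z$, how probable would $c$ have been, had $\mathbf z'$ been performed and $b$ occurred?

A QSM answers
$$
P^{e|\mathbf z}_{b|\mathbf z'}(c)=\sum_{\lambda}P_{\mathbf z}(\lambda\mid e)\,\frac{P^\lambda_{\mathbf z'}(b\cap c)}{P^\lambda_{\mathbf z'}(b)},\tag{2}
$$
where the sum runs over labels of positive posterior probability. If one of these denominators vanishes, the query is a *counterpossible* and the answer is the symbol $*$.

The standard queries of Ref. [6], both passive and active, are those in which $e$ is a single tuple and $b,c$ specify outcomes at disjoint sets of nodes. We say that the antecedent is *sure* if $b$ contains all outcomes, as for a do-intervention. Two models on the same nodes are *counterfactually equivalent* if they give the same event probabilities and the same answers to all queries, including $*$.

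## 3 Quantum abduction

**Definition 2 (Fully quantum structural model).** A *fully quantum structural model* (FQM) on $G$ is a unitary process on $G$ together with a state $\rho$ on $\Lambda$, called the prior. Its process operator is $\sigma^\rho$. It is *Markovian* if $\rho=\bigotimes_i\rho_i$.

A Markovian FQM has the same data as a unitary process with inputs in Ref. [5]. Our task is to give these data a counterfactual semantics.

Since $\sigma^\omega$ is linear in $\omega$, each event has a *likelihood operator* $E_{\mathbf z}(e)$ on $\Lambda$, defined by
$$
\mathrm{Tr}[\omega\,E_{\mathbf z}(e)]=\sum_{\mathbf a\in e}\mathrm{Tr}[\sigma^\omega\tau^{\mathbf a|\mathbf z}]\qquad\text{for all }\omega.\tag{3}
$$
For fixed $\mathbf z$, the likelihood operators of the outcomes form a positive operator-valued measure (POVM). Abduction must turn a likelihood operator into a posterior state.

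**Definition 3 (Abduction rule).** An *abduction rule* for $\rho$ is a linear map $R$ on the Hermitian operators on $\Lambda$ such that
$$
R(E)\ge0\ \text{ for }E\ge0,\qquad \mathrm{Tr}\,R(E)=\mathrm{Tr}[\rho E],\qquad R(\mathbb I)=\rho .
$$
The posterior given $E$ is $R(E)/\mathrm{Tr}[\rho E]$.

Linearity expresses the law of total probability, and the last condition says that vacuous evidence leaves the prior unchanged. Each ensemble for $\rho$ defines such a rule, $R(E)=\sum_\lambda P(\lambda)\mathrm{Tr}[\rho^\lambda E]\rho^\lambda$. This is the rule used by a QSM.

To choose among rules, consider a counterfactual world in which nothing has been changed. For a POVM $\{E_a\}$, the probability that this world repeats the actual outcome is the *agreement*
$$
\sum_a\mathrm{Tr}[R(E_a)E_a].
$$
In the spirit of Lewis, we ask that agreement be as large as possible. One rule achieves this for all measurements at once.

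**Theorem 1 (Closest worlds).** *The rule $R(E)=\sqrt\rho\,E\sqrt\rho$ maximises the agreement of every POVM among all abduction rules for $\rho$. No other rule does so.*

This is the Petz update [9, 10]. The inequality in the proof is a finite-dimensional variant of Woronowicz's maximality property of self-polar forms [11].

*Proof.* Let $\Pi$ project onto the support of $\rho$, and let $R$ be any rule. For $0\le E\le\mathbb I$ we have $0\le R(E)\le\rho$, so the values of $R$ are supported on $\Pi$. Also $R(\mathbb I-\Pi)=0$, since this operator is positive and traceless.

If $X$ is Hermitian and $\Pi X\Pi=0$, then for each $\varepsilon>0$ there is a $C$ with $\pm X\le\varepsilon\Pi+C(\mathbb I-\Pi)$. Hence $R(X)=0$. We may therefore restrict to the support and assume $\rho>0$.

Equip the Hermitian operators with the inner product $\langle X,Y\rangle=\mathrm{Tr}[\sqrt\rho X\sqrt\rho Y]$, and set $T(X)=\rho^{-1/2}R(X)\rho^{-1/2}$. Then $T$ is positive and unital, and $\mathrm{Tr}[R(X)Y]=\langle TX,Y\rangle$. Its adjoint $T^*$ is positive, because $\langle T^*X,Y\rangle=\langle X,TY\rangle\ge0$ for $X,Y\ge0$. It is unital, because $\langle\mathbb I,TY\rangle=\mathrm{Tr}\,R(Y)=\langle\mathbb I,Y\rangle$.

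Thus $\bar T=(T+T^*)/2$ is self-adjoint, positive and unital. It does not increase the operator norm, so its eigenvalues are at most $1$. It follows that
$$
\mathrm{Tr}[R(E)E]=\langle \bar TE,E\rangle\le\langle E,E\rangle ,
$$
which proves maximality.

Suppose that $R$ is also maximal on every measurement $\{F,\mathbb I-F\}$ with $F$ a rank-one projector. Then $\langle(\mathrm{id}-\bar T)F,F\rangle=0$, so $TF+T^*F=2F$. Both summands are positive, so $TF$ is a multiple of $F$, and the trace condition forces $TF=F$. Rank-one projectors span the Hermitian operators, so $T=\mathrm{id}$. ∎

## 4 Counterfactuals in fully quantum models

For each event, put
$$
\Gamma_{\mathbf z}(e)=\sqrt\rho\,E_{\mathbf z}(e)\sqrt\rho .\tag{4}
$$
Inverses are taken on supports. A query is evaluated in three steps.

**Abduction.** Replace the prior by $\rho_e=\Gamma_{\mathbf z}(e)/P_{\mathbf z}(e)$.

**Action.** Replace $\mathbf z$ by $\mathbf z'$ and grant $b$. We need an operator $H(c|b)$ that serves as the likelihood of $c$ once $b$ is granted. The chain rule determines it: updating on $b$ and then on $H(c|b)$ must give the same result as updating on $b\cap c$. By Thm. 1 this means
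$$
\Gamma_{\mathbf z'}(b)^{1/2}\,H(c|b)\,\Gamma_{\mathbf z'}(b)^{1/2}=\Gamma_{\mathbf z'}(b\cap c).\tag{5}
$$
The equation has a unique solution on the support of $\Gamma_{\mathbf z'}(b)$. As $c$ runs over a partition of the outcomes, these solutions form a POVM on that support.

**Prediction.** Evaluate this likelihood in the posterior:
$$
P^{e|\mathbf z}_{b|\mathbf z'}(c)=\frac{\mathrm{Tr}\big[\Gamma_{\mathbf z}(e)\,\Gamma_{\mathbf z'}(b)^{-1/2}\,\Gamma_{\mathbf z'}(b\cap c)\,\Gamma_{\mathbf z'}(b)^{-1/2}\big]}{P_{\mathbf z}(e)} .\tag{6}
$$
If the support of $\Gamma_{\mathbf z}(e)$ is not contained in that of $\Gamma_{\mathbf z'}(b)$, the answer is $*$.

For a sure antecedent, Eq. (6) becomes
$$
P_{\mathbf z}(e)\,P^{e|\mathbf z}_{\mathbf z'}(c)=\mathrm{Tr}\big[\sqrt\rho\,E_{\mathbf z}(e)\sqrt\rho\,E_{\mathbf z'}(c)\big]=\langle\Psi|E_{\mathbf z}(e)\otimes E_{\mathbf z'}(c)^T|\Psi\rangle ,\tag{7}
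$$
where $|\Psi\rangle=\sum_k\sqrt{r_k}\,|k\rangle|k\rangle$ for $\rho=\sum_kr_k|k\rangle\langle k|$, and the transpose is taken in this eigenbasis. This is a quantum form of the twin network of Balke and Pearl [12]. The two worlds hold the two halves of a purification of the background, where classically they hold two copies of it.

## 5 From quantum to fully quantum structural models, and back

We first show that both existing semantics are special cases of Eq. (6).

**Theorem 2 (Extension).**

(i) *Every QSM is counterfactually equivalent to a Markovian FQM on the same graph and nodes.*

(ii) *Every PSM, with arbitrary $P(\mathbf u)$, has an FQM on the same graph, with $\dim A_i^{\rm in}=\dim A_i^{\rm out}=|V_i|$, that reproduces Eq. (1) for all counterfactuals. Observing $V_i$ corresponds to measuring and re-preparing a fixed basis, and $\mathrm{do}(v_i)$ to preparing $|v_i\rangle$.*

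*Proof.* Suppose there are orthonormal vectors $|\xi_\lambda\rangle$ such that, for all events,
$$
\Gamma_{\mathbf z}(e)=\sum_\lambda P(\lambda)P^\lambda_{\mathbf z}(e)\,|\xi_\lambda\rangle\langle\xi_\lambda| .\tag{8}
$$
Then Eq. (6) reduces to Eq. (2). The support condition fails exactly when $P^\lambda_{\mathbf z'}(b)=0$ for some $\lambda$ of positive posterior probability, so the counterpossibles also agree. It therefore suffices to establish Eq. (8).

(i) Enlarge $\Lambda_i$ by a purifying system and a flag register, both passed unchanged to the sink. Let $|\psi^{\lambda_i}\rangle$ purify $\rho^{\lambda_i}$, put $|\xi_{\lambda_i}\rangle=|\psi^{\lambda_i}\rangle|\lambda_i\rangle$, and take
$$
\rho_i=\sum_{\lambda_i}P(\lambda_i)|\xi_{\lambda_i}\rangle\langle\xi_{\lambda_i}|.
$$
The vectors $|\xi_\lambda\rangle=\bigotimes_i|\xi_{\lambda_i}\rangle$ are orthonormal. Likelihood operators act trivially on the added systems, so $\langle\xi_\lambda|E_{\mathbf z}(e)|\xi_\mu\rangle=\delta_{\lambda\mu}P^\lambda_{\mathbf z}(e)$. This gives Eq. (8).

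(ii) Identify the values of $V_i$ with the integers modulo $|V_i|$. Let $\Lambda_i$ have basis $|u_i,t_i\rangle$, with $t_i$ taking the same values as $V_i$, and define
$$
U|\mathbf v,\mathbf u,\mathbf t\rangle=|\mathbf v,\mathbf u,\mathbf t'\rangle,\qquad t_i'=t_i+f_i(pa_i,u_i).
$$
Here $\mathbf v$ labels the node outputs. The register $t_i'$ is sent to $A_i^{\rm in}$, and everything else to the sink.

The unitary is a product of commuting controlled shifts. Only the $i$th shift acts on $t_i$, and its controls are $u_i$ and the outputs of $\mathrm{Pa}_i$. So $U$ is a unitary process on $G$.

Take $|\xi_{\mathbf u}\rangle=|\mathbf u,\mathbf 0\rangle$ and $\rho=\sum_{\mathbf u}P(\mathbf u)|\xi_{\mathbf u}\rangle\langle\xi_{\mathbf u}|$. Since $\mathbf u$ reaches the sink unchanged, likelihood operators are block diagonal in $\mathbf u$, and Eq. (8) holds with $\lambda=\mathbf u$. For fixed $\mathbf u$ and the stated instruments, the outcomes solve the structural equations of the corresponding submodel with certainty. Thus Eq. (2) becomes Eq. (1). ∎

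When $P(\mathbf u)$ is a product, the construction in (ii) is itself a QSM. It then recovers the extension theorem of Ref. [6], with one register per node in place of one for each child. Part (i) carries over all the examples of Ref. [6], including counterfactual dependence without causal dependence in the Bell scenario.

The converse identifies the models that were already available. Let $\Pi$ again project onto the support of $\rho$. Call an FQM *commutative* if the operators $\Pi E_{\mathbf z}(e)\Pi$, for all $\mathbf z$ and $e$, commute with one another and with $\rho$.

**Theorem 3 (Converse).** *For a Markovian FQM on $G$, the following are equivalent.*

1. *It is commutative.*
2. *It is counterfactually equivalent to a QSM on $G$.*
3. *Its answers are given by Eq. (2) for some finite mixture $\{P(\lambda),\sigma^\lambda\}$ of arbitrary process operators.*

*The implication from 3 to 1 holds for every FQM.*

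*Proof (outline; details in App. A).* A commutative model has a product eigenbasis in which Eq. (8) holds, so 1 implies 2. Clearly 2 implies 3.

Now assume 3 and vary the antecedent by classical post-processing. Eq. (2) is rational in the parameters of the variation. Eq. (6) has a square-root singularity unless the likelihood operators commute with $\rho$. Once they do, comparing two Taylor coefficients shows that they commute with each other. ∎

Condition 3 covers the other generalisation proposed in Ref. [6], in which the process is given an arbitrary convex decomposition. No finite decomposition reproduces a noncommutative model.

## 6 Interpretation of fully quantum counterfactuals

### 6.1 Had nothing been different

In Pearl's semantics, a counterfactual world in which nothing is changed repeats the actual outcome. A QSM can be forced far from this.

**Example 1.** A single node receives the state $\mathbb I/d$. Take the FQM with $\Lambda=\mathbb C^d$ and $\rho=\mathbb I/d$, which passes $\Lambda$ directly to the node. Given outcome $|v\rangle$ in one basis, Eq. (7) assigns probability $|\langle v|v'\rangle|^2$ to outcome $|v'\rangle$ in another. The agreement is $1$ for every basis.

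Now take any QSM for this node, and let $\gamma^\lambda$ be the state received given $\lambda$. The agreement for a basis $\{v_k\}$ is $\sum_\lambda P(\lambda)\sum_k\langle v_k|\gamma^\lambda|v_k\rangle^2$. Its average over Haar-random bases is
$$
\sum_\lambda P(\lambda)\,\frac{1+\mathrm{Tr}[(\gamma^\lambda)^2]}{d+1}\le\frac2{d+1}.
$$
So every QSM has a basis with agreement at most $2/(d+1)$. On the same process operator, the gap between the two semantics tends to $1$.

### 6.2 Bell inequalities between worlds

The gap persists when the observed variables are classical. Consider the graph $X\to Y$ and two disjoint sets of treatments $\mathcal X_1,\mathcal X_2$. The experiment $\mathbf z_x$ prepares the basis state $|x\rangle$ at $X$ and measures $Y$ in a fixed basis. The input of $X$ plays no role. The *cross-world table* of a model is
$$
p(y,y'|x,x')=P_{\mathbf z_x}(y)\;P^{y|\mathbf z_x}_{\mathbf z_{x'}}(y'),\qquad x\in\mathcal X_1,\ x'\in\mathcal X_2,\tag{9}
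$$
with value zero if $P_{\mathbf z_x}(y)=0$. For a PSM it is $P(Y_x=y,\,Y_{x'}=y')$.

**Theorem 4.** *The tables of PSMs and the tables of QSMs are both exactly the Bell-local correlations. The tables of Markovian FQMs are exactly the correlations $\langle\psi|M^x_y\otimes N^{x'}_{y'}|\psi\rangle$ of finite-dimensional quantum systems. Each of the latter is realised by a model whose process operator is diagonal in the given bases.*

*Proof.* A QSM gives
$$
p(y,y'|x,x')=\sum_\lambda P(\lambda)P^\lambda_{\mathbf z_x}(y)P^\lambda_{\mathbf z_{x'}}(y'),\tag{10}
$$
which is local, and a PSM gives the same form with deterministic responses. Conversely, a local correlation is a mixture of functions on $\mathcal X_1\cup\mathcal X_2$. Taking the function as the exogenous variable of $Y$ gives a PSM, and the proof of Thm. 2(ii) turns it into a QSM.

The table of an FQM is a quantum correlation by Eq. (7). Conversely, write $|\psi\rangle=\sum_k\sqrt{r_k}|k\rangle|k\rangle$ and compress the POVMs to the Schmidt supports. Put $\rho_0=\mathrm{diag}(r_k)$, $E^x_y=M^x_y$ for $x\in\mathcal X_1$, and $E^x_y=(N^x_y)^T$ for $x\in\mathcal X_2$.

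Let $\Lambda_Y$ have prior $\rho_0\otimes|0,0\rangle\langle0,0|$. Choose unitaries $U_x$ on $\Lambda_Y$ with
$$
U_x|\phi\rangle|0,0\rangle=\sum_y\sqrt{E^x_y}\,|\phi\rangle|y,y\rangle .
$$
Apply $\sum_x|x\rangle\langle x|\otimes U_x$, send the last register to $Y^{\rm in}$, and send the rest to the sink. The sink holds $x$ and a copy of $y$, so the process operator is diagonal. On the support of the prior the likelihood operators are the $E^x_y$, and Eq. (7) gives the required table. ∎

**Example 2.** Take three treatments, outcomes $\pm1$ and $\rho_0=\mathbb I/2$. Let $E^x_\pm=(\mathbb I\pm\mathbf n_x\cdot\vec\sigma)/2$, where the $\mathbf n_x$ are coplanar unit vectors at $120^\circ$ and $\vec\sigma$ denotes the Pauli matrices. The same treatment would have given the same outcome with certainty. A different treatment would have reversed it with probability $3/4$.

The reversal probabilities for the three pairs of treatments sum to $9/4$. Eq. (10) bounds this sum by $2$, because three bits contain at most two unequal pairs. Yet under every treatment the observed outcome is a fair coin.

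## 7 What interventions determine about counterfactuals

The process operator contains all level-2 information. Classically, such information almost never determines level 3 [13]. The following criterion says exactly when it does in the quantum case.

Let $\sigma=\prod_iK_i$ be Markov for $G$. Let $\mathcal K_i$ be the convex set of mechanisms for $A_i$ that commute with every $K_j$, $j\ne i$.

**Theorem 5 (Identifiability).** *The following are equivalent.*

1. *All Markovian FQMs on $G$ with process operator $\sigma$ are counterfactually equivalent.*
2. *All QSMs on $G$ with process operator $\sigma$ are counterfactually equivalent.*
3. *Each $K_i$ is an extreme point of $\mathcal K_i$.*

*In that case every query has the answer $P_{\mathbf z'}(c\mid b)$, or $*$ if $P_{\mathbf z'}(b)=0$.*

*Proof.* Statement 1 implies 2 by Thm. 2(i), whose construction preserves the process operator.

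Suppose that 3 fails, so that $K_i=(K^++K^-)/2$ for distinct $K^\pm\in\mathcal K_i$. By Lemma 1(ii), one QSM for $\sigma$ chooses between $K^\pm$ with a fair coin, and another has no random label. The processes $K^\pm\prod_{j\neq i}K_j$ differ, so some event $e$ has different probabilities $p_+\ne p_-$ in them. Ask whether $e$ would have recurred in the same experiment. The first QSM answers $(p_+^2+p_-^2)/(p_++p_-)$ and the second answers $(p_++p_-)/2$. These differ, so 2 fails.

Finally, assume 3 and take a Markovian FQM for $\sigma$. By Lemma 1(i), $K_i(\rho_i)=K_i$, and $K_i(\omega)\in\mathcal K_i$ for every state $\omega$. A state $\omega$ supported within the support of $\rho_i$ occurs with positive weight in some convex decomposition of $\rho_i$. Extremality then gives $K_i(\omega)=K_i$.

Products of such states span the operators on the support of $\rho$. Hence $\Pi E_{\mathbf z}(e)\Pi=P_{\mathbf z}(e)\Pi$ and $\Gamma_{\mathbf z}(e)=P_{\mathbf z}(e)\rho$, and Eq. (6) gives the stated answer. ∎

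The criterion depends on the other nodes. Let $A$ receive a pure state. Complete qubit dephasing from $A$ to $B$ fails the criterion, since it is the average of two unitary channels. Now give $A$ a second child that receives the same classical bit. Commutation restricts $\mathcal K_B$ to mechanisms $\sum_k\gamma_k\otimes|k\rangle\langle k|$, with $\gamma_k$ states, and among these dephasing is extreme. The same holds for the second child, so all counterfactuals become identifiable.

When identification fails, one asks for sharp bounds, as Balke and Pearl did classically [12]. Here the two quantum semantics differ.

**Theorem 6 (Sharp bounds).** *Suppose we are given $G$, a Markov process operator $\sigma$, a query with sure antecedent, and a tolerance $\varepsilon>0$, all specified by rational numbers. Consider the supremum of the answer over models on $G$ with process operator $\sigma$.*

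(i) *For QSMs, an algorithm computes the supremum to within $\varepsilon$.*

(ii) *For Markovian FQMs, no algorithm does so, even if $\sigma$ and all instruments are diagonal in a fixed product basis.*

The proof is in App. B. Part (ii) rests on Thm. 4 and on $\mathrm{MIP}^*=\mathrm{RE}$ [14]. The additional work is to encode a whole nonlocal game in one query while prescribing the level-2 data.

## 8 Related work and limitations

The update $\sqrt\rho E\sqrt\rho$ and the conditional in Eq. (5) belong to the theory of quantum conditional states [10]. The update has also been derived from minimum-change principles [15, 16] and, by Surace, Li and Buscemi, from compositional axioms [17]. We claim no novelty for it. The role of Thm. 1 is to tie it to the similarity of worlds.

Liu, Scarani and Bai [18] showed that retrodiction distinguishes an ensemble from its average state, and the flag construction in Thm. 2(i) follows their idea. The identity in Eq. (7) is standard [19]. Buscemi [20] studies witnesses that separate quantum Bayesian inference from classical learning. We have not compared our examples with that work in detail, and claim no priority for the mere existence of a separation.

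Other recent work addresses different questions. Gilligan-Lee et al. [21] identify classical counterfactuals by coherent queries. Zhang, Lin and Yao [22] bound average treatment effects without a joint distribution across measurements. Polson et al. [23] discuss $\mathrm{MIP}^*=\mathrm{RE}$ in connection with quantum confounders. To our knowledge, the semantics of Eq. (6), its exact relation to QSMs, and Thms. 5 and 6 are new.

There are three limitations. First, maximal agreement and the chain rule are postulates, and deciding which systems belong to the background remains part of the modelling. Second, our queries compare two worlds, as in Ref. [6], and Example 2 shows that the answers need not extend to a joint distribution over three. Third, Thm. 3 concerns finite mixtures and all the queries of Def. 1. We do not assert it for continuous mixtures or for smaller classes of queries.

## 9 Conclusion

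Counterfactuals in quantum causal models do not require a classical background. Maximal agreement between worlds fixes the abduction step, and the chain rule fixes the treatment of the antecedent. The resulting semantics contains those of Pearl and of Kooderi Suresh, Frembs and Cavalcanti, and for independent noise it reduces to the latter exactly in the commutative case.

Interventions determine all counterfactuals under the same extremality condition in both quantum semantics. In general, however, sharp bounds are computable only in the commutative one. It would be useful to know which families of queries still admit computable bounds, and whether Thm. 3 survives for continuous mixtures.

## Appendix A: Proof of Thm. 3

Fix an experiment $\mathbf z_*$ whose elements $\tau^{o|\mathbf z_*}$ span all Hermitian operators on the node spaces. For instance, at each node measure an informationally complete POVM, prepare a state drawn at random from a spanning set, and record both results. For a real function $f$ of the outcome $o$, put
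$$
X_f=\sum_of(o)\,\Pi E_{\mathbf z_*}(o)\Pi,\qquad\Gamma_f=\sqrt\rho X_f\sqrt\rho .
$$
Every compressed likelihood operator is some $X_f$.

**(i) Commutative models are QSMs.** For a Hermitian operator $N$ on $A_i^{\rm in}$ and the outputs of $\mathrm{Pa}_i$, define $L_N$ on $\Lambda_i$ by $\mathrm{Tr}[\omega_iL_N]=\mathrm{Tr}[K_i(\omega_i)N]$. By Lemma 1(i), tracing the other inputs out of $\sigma^{\omega_1\otimes\cdots\otimes\omega_n}$ leaves $K_i(\omega_i)\prod_{j\ne i}\mathrm{Tr}\,\omega_j$. So $L_N$, padded with identities, is a real combination of likelihood operators.

By commutativity, the compressions of the $L_N$ to the support of $\rho_i$ commute with each other and with $\rho_i$. Let $\{|\lambda_i\rangle\}$ be a common orthonormal eigenbasis of that support. Then $K_i(|\lambda_i\rangle\langle\mu_i|)=0$ for $\lambda_i\ne\mu_i$.

By Lemma 1(i) again, every compressed likelihood operator is diagonal in the product basis. Hence Eq. (8) holds for the QSM with the same unitary that prepares each $|\lambda_i\rangle$ with probability $\langle\lambda_i|\rho_i|\lambda_i\rangle$. This proves that 1 implies 2.

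**(ii) An identity for finite mixtures.** From now on assume statement 3, allow any prior, and work on its support. Put $x_f(\lambda)=\sum_of(o)P^\lambda_{\mathbf z_*}(o)$, and write $\mathbb E$ for the average over $P(\lambda)$.

Let $0<f\le1$ and $0<h\le g\le1$. Adjoin an independent die with suitable probabilities to one instrument of $\mathbf z_*$. This gives events $e$ and $c\subseteq b$ whose conditional probabilities given $o$ are $f(o)$, $h(o)$ and $g(o)$, respectively. Since $g>0$, the query is not a counterpossible. Equating Eqs. (2) and (6) gives
$$
\mathrm{Tr}\big[\Gamma_f\,\Gamma_g^{-1/2}\,\Gamma_h\,\Gamma_g^{-1/2}\big]=\mathbb E\Big[\frac{x_fx_h}{x_g}\Big].\tag{11}
$$
Both sides are linear in $f$ and in $h$, and homogeneous of degree $-1$ in $g$. So Eq. (11) holds for all real $f,h$ and all strictly positive $g$.

**(iii) Likelihood operators commute with the prior.** Fix $X=X_k$ for a real function $k$. Take $f=h=1$ and $g=s-k$ in Eq. (11), and put $A(s)=\sqrt\rho\,(s-X)\sqrt\rho$. For large $s$,
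$$
\eta(s):=\mathrm{Tr}\big[\rho A(s)^{-1/2}\rho A(s)^{-1/2}\big]=\mathbb E\big[(s-x_k)^{-1}\big].
$$
The right side is a rational function of $s$.

By Rellich's theorem [24, Ch. II, §6], the Hermitian family $A(s)$ has eigenvalues $\alpha_j(s)$ and an orthonormal eigenbasis $u_j(s)$ that are real-analytic on $\mathbb R$. Put $r_{jl}(s)=\langle u_j(s)|\rho|u_l(s)\rangle$. The derivative $\alpha_j'=r_{jj}$ is at least the smallest eigenvalue of $\rho$. So $\alpha_j$ has exactly one zero $s_j$, and $\alpha_j(s)=(s-s_j)\beta_j(s)$ with $\beta_j$ analytic and positive. For large $s$,
$$
\eta(s)=\sum_{j,l}\frac{w_{jl}(s)}{\sqrt{(s-s_j)(s-s_l)}},\qquad w_{jl}=\frac{|r_{jl}|^2}{\sqrt{\beta_j\beta_l}},\tag{12}
$$
and each $w_{jl}$ is nonnegative and analytic on $\mathbb R$.

We claim that $w_{jl}\equiv0$ whenever $s_j\ne s_l$. Suppose not, and let $s_*$ be the largest value of $\max(s_j,s_l)$ among pairs with $s_j\neq s_l$ and $w_{jl}\not\equiv0$.

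The terms of Eq. (12) with $s_j=s_l$ equal $w_{jl}/(s-s_j)$ and extend meromorphically to $\mathbb R$. All other nonzero terms are analytic on $(s_*,\infty)$. Equality with the rational function therefore persists on $(s_*,\infty)$, as an identity of meromorphic functions.

Among the nonzero terms with $s_j\ne s_l$, those with $\max(s_j,s_l)<s_*$ are analytic at $s_*$. The rest sum to $(s-s_*)^{-1/2}\nu(s)$, with $\nu$ analytic near $s_*$. Moreover $\nu\not\equiv0$, because it is a sum of nonnegative analytic functions, not all zero.

Thus $(s-s_*)^{-1/2}\nu(s)$ agrees, just to the right of $s_*$, with a function meromorphic at $s_*$. This is impossible, since its order at $s_*$ is not an integer. The claim follows.

Now let $t$ be an eigenvalue of $X$. The kernel of $A(t)$ is spanned by the $u_j(t)$ with $s_j=t$. By the claim it is invariant under $\rho$, and hence under $\sqrt\rho$. Therefore
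$$
\ker(t-X)=\sqrt\rho\,\ker A(t)=\ker A(t)
$$
is invariant under $\rho$. This holds for every eigenspace of $X$, so $[X,\rho]=0$.

**(iv) Likelihood operators commute with each other.** By (iii), $\varphi(\cdot)=\mathrm{Tr}[\rho\,\cdot]$ is a faithful trace on the algebra generated by the $X_f$. Eq. (11) now reads
$$
\varphi\big(X_fX_g^{-1/2}X_hX_g^{-1/2}\big)=\mathbb E[x_fx_h/x_g].
$$
Fix $X=X_k$ and $Y=X_l$, and set
$$
\alpha=\varphi(X^2Y^2),\qquad\beta=\varphi(XYXY),\qquad m=\mathbb E[x_k^2x_l^2].
$$

First take $f=h=1$ and $g=1-t(k+ul)$, with $t$ small. The coefficient of $t^4$ gives $\varphi((X+uY)^4)=\mathbb E[(x_k+ux_l)^4]$. The coefficient of $u^2$ in this identity gives
$$
4\alpha+2\beta=6m .
$$

Next take $f=h=l$ and $g=1-tk$. Since $(1-tX)^{-1/2}=1+\tfrac12tX+\tfrac38t^2X^2+O(t^3)$, the coefficient of $t^2$ gives
$$
\tfrac34\alpha+\tfrac14\beta=m .
$$

Together these equations imply $\alpha=\beta$. Hence $\varphi([X,Y]^\dagger[X,Y])=2\alpha-2\beta=0$, and faithfulness gives $[X,Y]=0$. This proves that 3 implies 1. ∎

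## Appendix B: Proof of Thm. 6

**(i) The bound for QSMs is computable.** By Lemma 1, the QSMs for $\sigma=\prod_iK_i$ give exactly the ensembles $\{P(\lambda_i),K_i^{\lambda_i}\}$ that have means $K_i$ and commute between different nodes. For a sure antecedent, the denominator $P_{\mathbf z}(e)$ is fixed by $\sigma$, and the answer is linear in
$$
\sum_\lambda P(\lambda)\,\sigma^\lambda\otimes\sigma^\lambda=\prod_i\Big(\sum_{\lambda_i}P(\lambda_i)\,K_i^{\lambda_i}\otimes K_i^{\lambda_i}\Big).
$$
Let $D_i$ be the matrix size of $K_i$ without padding. By Carathéodory's theorem, the $i$th ensemble can be reweighted so that at most $D_i^4+1$ of its members remain and its second moment is unchanged. This also preserves its mean, which is a normalised partial trace of the second moment, and all commutation relations.

The supremum is thus the maximum of a rational polynomial over an explicit compact semialgebraic set. Tarski's decision procedure for real closed fields, with bisection, computes it to any precision.

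**(ii) Encoding a game in one query.** We use the following result of Ref. [14]. There is a computable map from Turing machines to two-player nonlocal games, with rational question distributions, such that the quantum value is $1$ if the machine halts and at most $1/2$ otherwise. The quantum value is the supremum of the winning probability over finite-dimensional tensor-product strategies.

Take such a game, with disjoint question sets $\mathcal X_1,\mathcal X_2$, a common answer set $\mathcal Y$, and question distribution $\pi$. List the winning tuples whose questions have positive probability as $(x_j,x'_j,y_j,y'_j)$, for $j=1,\dots,N$. We may assume $N\ge1$, since otherwise the value is zero. Put $\pi_j=\pi(x_j,x_j')$ and $Z=\sum_j\pi_j$.

Let $G$ consist of $X\to Y$ and $N$ isolated nodes $W_j$ with qubit inputs. All inputs and outputs that are not used are trivial. For a conditional distribution $q(y|x)$ on $\mathcal X_1\cup\mathcal X_2$, define a diagonal process $\sigma_q$ as follows. Each $W_j$ receives $\mathbb I/2$. The mechanism of $Y$ measures $x$ and prepares $|y\rangle$ with probability $q(y|x)$.

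In the actual experiment, the instrument at $X$ draws $j$ uniformly, prepares $|x_j\rangle$, and records $j$ and a fair coin. The nodes $Y$ and $W_k$ are measured, giving $y$ and $w_k=\pm1$. The event $e$ holds if $y=y_j$ and $w_j=1$, or if $y\ne y_j$ and the coin shows heads.

The counterfactual experiment draws $j$ with probability $\pi_j/Z$ and prepares $|x_j'\rangle$. The event $c$ is defined like $e$, with $y_j'$ in place of $y_j$.

Take any Markovian FQM for $\sigma_q$. Let $E^x_y$ be the likelihood operators on $\Lambda_Y$. Let $\Delta_j$ be the difference of the two likelihood operators on the exogenous system of $W_j$, whose prior is $\rho_j$. Lemma 1(i) gives
$$
E(e)=\frac{\mathbb I}2+\frac1{2N}\sum_j\Delta_j\otimes E^{x_j}_{y_j},\qquad
E(c)=\frac{\mathbb I}2+\frac1{2Z}\sum_j\pi_j\,\Delta_j\otimes E^{x'_j}_{y'_j}.
$$
The prior is a product and $\mathrm{Tr}[\rho_j\Delta_j]=0$. So $P(e)=1/2$, and all cross terms in Eq. (7) vanish. The answer to the query is
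$$
\frac12+\frac1{2NZ}\sum_j\kappa_j\,\pi_j\,p(y_j,y_j'|x_j,x_j'),\qquad\kappa_j=\mathrm{Tr}[\sqrt{\rho_j}\Delta_j\sqrt{\rho_j}\Delta_j],\tag{13}
$$
where $p$ is the cross-world table. By Eq. (7), $\kappa_j$ is a correlator of two $\pm1$ outcomes, so $\kappa_j\le1$. The value $\kappa_j=1$ is attained by passing a maximally mixed qubit directly to $W_j$.

Write the supremum of Eq. (13) as $\tfrac12+v(q)/(2NZ)$. By Thm. 4 and its proof, $v(q)$ is the supremum of the winning probability over quantum strategies with marginals $q$.

**(iii) Removing the dependence on the marginals.** Let $\mathcal Q$ be the finite set of conditional distributions whose entries are multiples of $1/(4|\mathcal Y|)$. If the machine does not halt, then $v(q)\le1/2$ for every $q\in\mathcal Q$.

Suppose that it halts, and take any strategy, with marginals $q_0$. Round each entry of $\tfrac34q_0$ up to a multiple of $1/(4|\mathcal Y|)$. For each $x$ the rounded entries sum to at most $1$, so they can be increased to give some $q\in\mathcal Q$. Then $q=\tfrac34q_0+\tfrac14q_1$ for a conditional distribution $q_1$.

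Let the players use the original strategy with probability $3/4$, and otherwise answer independently according to $q_1$. This strategy has marginals $q$ and at least $3/4$ of the original winning probability. Hence $\max_{q\in\mathcal Q}v(q)\ge3/4$.

The largest of the finitely many suprema therefore differs by at least $1/(8NZ)$ between the two cases. Computing each of them to within $1/(20NZ)$ would decide the halting problem. ∎
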